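\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\textit{\underline{Step #1}: #2.}}

\title[Time-dependent von K\'arm\'an rods]
{A Short Derivation of the Time-Dependent von K\'arm\'an Rod Equations}
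\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cianci and Schmidt have shown that, in the von K\'arm\'an regime, solutions of
three-dimensional nonlinear elastodynamics in a thin rod converge to solutions
of a one-dimensional system. That system contains defect terms, which they prove
to be zero when the torsional velocity is suitably bounded. We give a shorter
proof of their convergence theorem, in which all the limiting equations and the
initial velocity come from one test function. The proof also shows that the
defect terms are always zero, so that no bound on the torsional velocity is
needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the motion of a clamped elastic rod of thickness $h$ whose
total energy is of order $h^6$. Under transversal forces of order $h^3$, and over
times of order $h^{-1}$, such a rod is deflected by an amount comparable to its
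thickness. The problem is to identify the equations that govern the rescaled
displacements as $h\to0$.

The static theory in this regime rests on the rigidity estimate of Friesecke,
James and M\"uller \cite{FJM02}. The $\Gamma$-limit was found by Mora and M\"uller
\cite{MM04}, and equilibria were treated in \cite{DM,BPV,Am}. For plates,
equilibria were studied in \cite{MP} and the dynamic problem in \cite{AMM}.
Vibrating rods at lower energies, where the limit is linear, are the subject of
\cite{AA22,AA23}. The dynamic von K\'arm\'an rod was derived by Cianci and Schmidt
\cite[Theorem~2.3]{CS}, whose proof adapts the scheme of \cite{AMM} and is the only
one known to us.

The limit is described by an axial displacement $u$, two deflections $v_2,v_3$
and a twist $w$. In contrast with the deflections, the twist may oscillate rapidly
in time. For this reason the product of the rescaled rotation and the averaged
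stress is identified in \cite{CS} only under an additional bound on the torsional
velocity. Without that bound, three unidentified terms $\rho_2,\rho_3,\sigma$
remain in the equations.

We give a simpler proof of this theorem, and obtain $\rho_2=\rho_3=\sigma=0$
without the additional bound. (One regularity assertion of \cite{CS} needs a
correction involving the force; see Remark~\ref{rem:reg}.) Three observations
shorten the argument.
\begin{enumerate}
\item We test the equation with a field that is an infinitesimal rigid motion on
each cross section. Its scaled gradient has one singular term, and frame
indifference turns this term into a bounded one by an exact identity. The four
equations and the initial velocity then follow together. This replaces the
separate treatment of the singular stress components in \cite{CS}, as well as the
compactness argument used there for the initial velocity.
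\item The slopes $\partial_1v_k^h$ converge strongly at each fixed time, by the
Arzel\`a--Ascoli theorem. No estimates of time translations and no compactness
criterion in Bochner spaces are required.
\item If the rescaled rotation $A^h$ is defined by mollification, the kinetic
energy bounds $h\,\partial_tA^h$. Hence $A^h$ may be inserted in the estimate that
yields the equilibrium equation on the cross section. This identifies the product
of rotation and stress, with no distinction of cases.
\end{enumerate}
Beyond textbook facts, we use only the rigidity estimate, which is recalled in
the appendix.

Several ingredients are borrowed. The construction of rotations by mollification
and projection follows \cite{FJM06,MM04}, the description of the limiting strain
and the cross-sectional problem follow \cite{MM04,CS}, the energy bound is that of
\cite{AMM}, and the linearization of the stress is that of \cite{MP}. The test
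field in (1) is the classical Bernoulli--Navier displacement with twist (cp.\ the
ansatz in \cite{BPV}). The identity applied to it is the balance of angular
momentum, a standard tool in rod theory \cite{An}, which also underlies the stress
symmetries used in \cite{DM,CS}. Test functions built from the solution appear in
the static compensated compactness arguments of \cite{MMS,MM08}. What we add is
the time-derivative estimate in (3), its use to remove the defect terms, and the
resulting arrangement of the proof.

\subsection*{Notations}
We write $x=(x_1,x')$, $\partial_i=\partial_{x_i}$, and
\[
p:=(0,x_2,x_3)^T,\qquad p^\perp:=(0,-x_3,x_2)^T,\qquad
\av{g}:=\int_S g\dd x',
\]
where $S$ is the cross section. Matrices may be listed by columns, as in
$D'\psi:=(\partial_2\psi\mid\partial_3\psi)$ and
$D_h\psi:=(\partial_1\psi\mid h^{-1}D'\psi)$. The Frobenius product is $X:Y$. The
index $k$ takes the values $2,3$. Target spaces are omitted from function spaces,
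and constants $C$ do not depend on $h$ or $t$.

\section{Formulation of the problem}

We work in the setting of \cite{CS}. Let $L,T>0$ and let $S\subset\R^2$ be a
bounded Lipschitz domain of area one with
$\av{x_2}=\av{x_3}=\av{x_2x_3}=0$. Put
\[
\Omega:=(0,L)\times S,\qquad \Omega_T:=(0,T)\times\Omega,\qquad
J:=(0,T)\times(0,L).
\]
The stored energy $W\colon\R^{3\times3}\to[0,\infty)$ is differentiable, is of
class $C^2$ near $\SO$, vanishes on $\SO$, and satisfies
\begin{equation}\label{eq:W}
W(RF)=W(F),\qquad W(F)\ge c\dist^2(F,\SO),\qquad |DW(F)|\le C(|F|+1)
\end{equation}
for some $c>0$ and all $R\in\SO$, $F\in\R^{3\times3}$. Let
$\mathcal L:=D^2W(\Id)$ and $Q(X):=\mathcal LX:X$. Differentiating
$DW(e^{sX})=0$ at $s=0$ shows that $\mathcal LX=0$ for skew-symmetric $X$. Since
$\mathcal L$ is self-adjoint, its values are symmetric matrices. By
\eqref{eq:W}, $Q$ is positive definite on symmetric matrices.

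After the cross section and the time have been rescaled, the equation of motion
is
\[
h^2\partial_t^2y^h-\operatorname{div}_hDW(D_hy^h)=h^3f\quad\text{in }\Omega_T,
\]
with clamped ends and a traction-free lateral boundary. Here
$f=f(t,x_1)\in L^2(J)$ and $f_1=0$. The initial data $y_P^h\in H^1(\Omega)$ and
$y_S^h\in L^2(\Omega)$ obey
\begin{equation}\label{eq:data}
\mathcal E_0^h:=\int_\Omega\Big(\frac{h^2}2|y_S^h|^2+W(D_hy_P^h)\Big)\dd x
\le Ch^4 .
\end{equation}
A \emph{weak solution} is a map
\[
y^h\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega))\cap H^2(0,T;H^{-1}(\Omega))
\]
with the following properties. It equals $(x_1,hx')$ on $\{0,L\}\times S$. As
$t\to0^+$, one has $y^h(t)\wto y_P^h$ in $H^1(\Omega)$ and
$\partial_ty^h(t)\wto y_S^h$ in $L^2(\Omega)$. Finally, the stress
$P^h:=h^{-2}DW(D_hy^h)$ satisfies
\begin{equation}\label{eq:weak}
\int_{\Omega_T}P^h:D_h\psi
=\int_{\Omega_T}\big(\partial_ty^h\cdot\partial_t\psi+hf\cdot\psi\big)
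\end{equation}
for all $\psi\in H_0^1(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ that vanish on
$\{0,L\}\times S$. The \emph{energy inequality} requires, for a.e.\ $t$,
\begin{equation}\label{eq:energy}
\int_\Omega\Big(\frac{h^2}2|\partial_ty^h(t)|^2+W(D_hy^h(t))\Big)\dd x
\le\mathcal E_0^h+h^3\int_0^t\!\!\int_\Omega f\cdot\partial_ty^h .
\end{equation}

The quantities whose limits are sought are
\begin{gather*}
u^h:=\frac{\av{y_1^h-x_1}}{h^2},\qquad v_k^h:=\frac{\av{y_k^h}}h,\qquad
w^h:=\frac{\av{y^h\cdot p^\perp}}{h^2\av{|p|^2}},\\
B^h:=\frac{\av{\Id-(D_hy^h)^T}\av{DW(D_hy^h)}}{h^3},\qquad
v_k^{P,h}:=\frac{\av{(y_P^h)_k}}h,\qquad v_k^{S,h}:=\frac{\av{(y_S^h)_k}}h .
\end{gather*}
To functions $u,v_2,v_3,w$ on $J$ we associate
\begin{equation}\label{eq:A}
A:=\begin{pmatrix}0&-\partial_1v_2&-\partial_1v_3\\
\partial_1v_2&0&-w\\ \partial_1v_3&w&0\end{pmatrix},\qquad
\theta:=\Big(\partial_1u+\frac12|Ae_1|^2\Big)e_1+(\partial_1A)p .
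\end{equation}
For fixed $(t,x_1)$, let $\alpha$ be the minimizer of
\begin{equation}\label{eq:cell}
b\mapsto\av{Q(\theta\mid D'b)}\quad\text{on}\quad
\mathcal V:=\{b\in H^1(S;\R^3):\av b=0,\ \av{b\cdot p^\perp}=0\},
\end{equation}
which exists and is unique by Korn's inequality on $S$. The limiting stress and
its moments are
\[
E:=\mathcal L(\theta\mid D'\alpha),\qquad E^0:=\av E,\qquad E^k:=\av{x_kE}.
\]
The limiting system on $J$ is
\begin{equation}\label{eq:limit}
\begin{gathered}
\partial_1E_{11}^0=0,\qquad \partial_1(E_{31}^2-E_{21}^3)=0,\\
\partial_t^2v_k=E_{11}^0\,\partial_1^2v_k+\partial_1^2E_{11}^k+f_k\qquad(k=2,3).
\end{gathered}
\end{equation}
Its weak form is
\begin{equation}\label{eq:limitweak}
\begin{gathered}
\int_JE_{11}^0\,\partial_1\varphi=0,\qquad
\int_J(E_{31}^2-E_{21}^3)\,\partial_1\eta=0,\\
\int_J\big(\partial_tv_k\,\partial_t\phi_k-E_{11}^0\,\partial_1v_k\,\partial_1\phi_k
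+E_{11}^k\,\partial_1^2\phi_k+f_k\phi_k\big)=0
\end{gathered}
\end{equation}
for all $\varphi,\eta\in L^2(0,T;H_0^1(0,L))$ and
$\phi_k\in H_0^1(0,T;L^2(0,L))\cap L^2(0,T;H_0^2(0,L))$.

\begin{theorem}\label{thm:main}
Under the above assumptions, let $y^h$, $0<h<h_0$, be weak solutions satisfying
\eqref{eq:energy}. Then $y^h\to(x_1,0,0)^T$ strongly in
$L^\infty(0,T;H^1(\Omega))$. Moreover, there are
\[
u,w\in L^\infty(0,T;H_0^1(0,L)),\qquad
v_k\in L^\infty(0,T;H_0^2(0,L))\cap W^{1,\infty}(0,T;L^2(0,L)),
\]
$v_k^P\in H_0^2(0,L)$ and $v_k^S\in L^2(0,L)$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $u^h\wsto u$ in $L^\infty(0,T;H_0^1(0,L))$;
\item[(ii)] $v_k^h\wsto v_k$ in $L^\infty(0,T;H_0^1(0,L))$, while
$v_k^h\to v_k$ strongly and $\partial_tv_k^h\wsto\partial_tv_k$ in
$L^\infty(0,T;L^2(0,L))$;
\item[(iii)] $w^h\wsto w$ in $L^\infty(0,T;H_0^1(0,L))$;
\item[(iv)] $(D_hy^h-\Id)/h\wto A$ in $L^2(\Omega_T)$, where
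$A\in L^\infty(0,T;H_0^1(0,L))$ is given by \eqref{eq:A};
\item[(v)] $B^h\wto B$ in $L^2(0,T;L^1(0,L))$, where
$B=AE^0\in L^\infty(0,T;L^2(0,L))$;
\item[(vi)] $v_k^{P,h}\to v_k^P$ strongly in $H^1(0,L)$;
\item[(vii)] $v_k^{S,h}\wto v_k^S$ in $L^2(0,L)$.
\end{itemize}
The limit satisfies \eqref{eq:limitweak} and
\begin{equation}\label{eq:reg}
\partial_t^2v_k-f_k\in L^\infty(0,T;H^{-2}(0,L)).
\end{equation}
The maps $v_k$ and $\partial_tv_k$ are weakly continuous from $[0,T]$ into
$H_0^2(0,L)$ and $L^2(0,L)$, respectively, with $v_k(0)=v_k^P$ and
$\partial_tv_k(0)=v_k^S$.
\end{theorem}

\begin{remark}
The system of \cite{CS} is \eqref{eq:limit} with $\partial_1\rho_k$ added to the
right-hand side of the equation for $v_k$ and with
$\partial_1(E_{31}^2-E_{21}^3)=\sigma$, where
\[
\rho_k:=(B-AE^0)_{k1},\qquad\sigma:=(B-AE^0)_{32}-(B-AE^0)_{23}.
\]
The identity $B=AE^0$ is obtained there under the hypothesis
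\[
\int_0^T\big\|h^{-1}\partial_t(\partial_2y_3^h-\partial_3y_2^h)\big\|_{H^{-1}}\dd t
\le Ch .
\]
By (v) it always holds, so the two systems coincide. Fast torsional oscillations
are not excluded, but they contribute nothing to the equations. The clamped
boundary conditions of \cite{CS} are contained in the spaces $H_0^1$ and $H_0^2$.
\end{remark}

\begin{remark}\label{rem:reg}
In \cite{CS} it is also asserted that $v_k\in W^{2,\infty}(0,T;H^{-2}(0,L))$, by an
argument that omits the term $f_k$. By \eqref{eq:reg}, this assertion holds if and
only if $f_k\in L^\infty(0,T;H^{-2}(0,L))$. Theorem~\ref{thm:main} thus gives it in
every case in which it is true. For general $f\in L^2(J)$ it has to be replaced by
\eqref{eq:reg}.
\end{remark}

\section{Approximation and Compactness Results}

This section uses only the energy bounds and the boundary and initial
conditions. We fix a sequence $h\to0$ and do not relabel its subsequences.

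Let $m:=h^{-1}\|\partial_ty^h\|_{L^2(\Omega_T)}$. The right-hand side of
\eqref{eq:energy} is at most $Ch^4(1+m)$. Integration in time gives
$m^2\le C(1+m)$, hence $m\le C$. Therefore, for a.e.\ $t$,
\begin{equation}\label{eq:bounds}
\|\partial_ty^h(t)\|_{L^2(\Omega)}\le Ch,\qquad
\int_\Omega W(D_hy^h(t))\dd x\le Ch^4 .
\end{equation}
Let $\mathcal T\subset[0,T]$ be the set of times at which every $y^h(t)$ lies in
$H^1(\Omega)$ and satisfies the boundary condition and the second bound in
\eqref{eq:bounds}. This set has full measure. It contains $0$, by \eqref{eq:data}
and the weak continuity of the trace.

\begin{proposition}\label{prop:rot}
For small $h$ there are maps $R^h=\Id+hA^h\colon[0,T]\times\R\to\SO$, with $A^h=0$
for $x_1\notin(-h,L+h)$, such that
\begin{equation}\label{eq:dec}
D_hy^h=\Id+hA^h+h^2G^h,\qquad
\|A^h(t)\|_{H^1(\R)}+\|G^h(t)\|_{L^2(\Omega)}\le C\quad(t\in\mathcal T)
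\end{equation}
for suitable $G^h$, and
\begin{equation}\label{eq:dtA}
h\|\partial_tA^h\|_{L^2(J)}\le C .
\end{equation}
\end{proposition}

\begin{proof}
Extend $y^h$ to $\R\times S$ by $(x_1,hx')$, and put $F:=D_hy^h$. Since the ends
are clamped, the extension is locally in $H^1$ for $t\in\mathcal T$. Choose
$\chi\in C_c^\infty((-1,1)\times S)$ with integral one and define
\begin{equation}\label{eq:M}
M(t,r):=\frac1h\int\chi\Big(\frac{x_1-r}h,x'\Big)F(t,x)\dd x
=-\frac1{h^2}\int y^h(t,x)\otimes(\nabla\chi)\Big(\frac{x_1-r}h,x'\Big)\dd x .
\end{equation}
The last expression is defined and continuous on $[0,T]\times\R$.

Fix $t\in\mathcal T$. For $s\in\R$ let $Z_s:=(s-2h,s+2h)\times S$ and
$e(s):=\int_{Z_s}W(F)\dd x$. Theorem~\ref{thm:FJM}, applied to
$z\mapsto h^{-1}y^h(t,s+hz_1,z')$ on $(-2,2)\times S$, gives $R_s\in\SO$ with
$\int_{Z_s}|F-R_s|^2\dd x\le Ce(s)$. If $|r-s|<h$, the kernel in \eqref{eq:M} is
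supported in $Z_s$. As $\int\chi=1$ and $\int\partial_1\chi=0$, the Cauchy--Schwarz
inequality yields
\[
|M(t,r)-R_s|^2+h^2|\partial_rM(t,r)|^2\le Ch^{-1}e(s).
\]
Consequently, regarding $M$ as a function of $(t,x_1)$,
\[
\int_{(s-h,s+h)\times S}\big(|F-M|^2+h^2|\partial_1M|^2\big)\dd x\le Ce(s).
\]
We integrate over $s\in\R$, divide by $2h$ and use \eqref{eq:bounds}:
\[
\int_{\R\times S}\big(|F-M|^2+h^2|\partial_1M|^2\big)\dd x\le Ch^4 .
\]
Since $M=\Id$ for $x_1\notin(-h,L+h)$, it follows that $|M-\Id|\le Ch$. By
continuity this bound holds for all $t\in[0,T]$.

Next, the second expression in \eqref{eq:M} gives
$|\partial_tM(t,r)|^2\le Ch^{-3}\int_{Z_r}|\partial_ty^h|^2\dd x$. Hence, for a.e.\ $t$,
\[
\|\partial_tM(t)\|_{L^2(\R)}\le Ch^{-1}\|\partial_ty^h(t)\|_{L^2(\Omega)}\le C .
\]

Let $R^h$ be the rotation nearest to $M$. The projection onto $\SO$ is smooth near
$\Id$, so $R^h$ inherits the bounds on $M-\Id$, $\partial_1M$ and $\partial_tM$.
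Finally, $|R^h-M|\le|F-M|+\dist(F,\SO)$, whence
$\|F-R^h\|_{L^2(\Omega)}\le Ch^2$ on $\mathcal T$.
\end{proof}

In particular $A^h$ is uniformly bounded, and $(R^h)^TR^h=\Id$ reads
\begin{equation}\label{eq:symA}
\sym A^h=-\frac h2(A^h)^TA^h .
\end{equation}

\begin{theorem}\label{thm:compact}
The convergence of $y^h$ and assertions \textup{(i)--(iv), (vi), (vii)} of
Theorem~\ref{thm:main} hold, with limits in the stated spaces and
$v_k^P=v_k(0)$. Along the same subsequence,
\begin{itemize}
\item[(a)] the first row and the first column of $A^h$ converge strongly in
$L^2(J)$ to those of $A$;
\item[(b)] $G^h\wsto G$ in $L^\infty(0,T;L^2(\Omega))$, and
$\sym G=\sym(\theta\mid D'\gamma)$ for some $\gamma\in L^2(J;H^1(S))$.
\end{itemize}
\end{theorem}

\begin{proof}
\step{1}{weak limits}
By \eqref{eq:dec} and the Poincar\'e inequality,
$\|y^h(t)-(x_1,hx')\|_{H^1(\Omega)}\le Ch$, which gives the convergence of $y^h$.
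The functions $u^h,v_k^h,w^h$ vanish at $x_1=0,L$. By \eqref{eq:dec} and
\eqref{eq:symA},
\begin{equation}\label{eq:der}
\partial_1u^h=\av{G_{11}^h}-\frac12|A^he_1|^2,\quad
\partial_1v_k^h=A_{k1}^h+h\av{G_{k1}^h},\quad
\partial_1w^h=\frac{\av{G^he_1\cdot p^\perp}}{\av{|p|^2}} .
\end{equation}
So they are bounded in $L^\infty(0,T;H_0^1(0,L))$. Also $\partial_tv_k^h$ is bounded
in $L^\infty(0,T;L^2(0,L))$ by \eqref{eq:bounds}, and $v_k^{S,h}$ is bounded in
$L^2(0,L)$ by \eqref{eq:data}. Passing to a subsequence we obtain (i), (iii), (vii),
the weak* convergences in (ii), $G^h\wsto G$, and $A^h\wsto A$ in
$L^\infty(0,T;H^1(\R))$.

The limit $A$ vanishes for $x_1\notin[0,L]$, so $A\in L^\infty(0,T;H_0^1(0,L))$. It is
skew-symmetric by \eqref{eq:symA}, and $A_{k1}=\partial_1v_k$ by \eqref{eq:der}. Thus
$v_k\in L^\infty(0,T;H_0^2(0,L))$. In view of \eqref{eq:dec}, assertion (iv) will
follow once we know that $A_{32}=w$.

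\step{2}{strong limits}
The maps $v_k^h\colon[0,T]\to L^2(0,L)$ are uniformly Lipschitz and take values in a
bounded subset of $H_0^1(0,L)$ (Lemma~\ref{lem:weak}). By the Arzel\`a--Ascoli
theorem, $v_k^h\to v_k$ in $C([0,T];L^2(0,L))$. This completes (ii).

Fix $t\in\mathcal T$. By \eqref{eq:der}, $A_{k1}^h(t)\to\partial_1v_k(t)$ in the sense
of distributions. The sequence is bounded in $H^1(0,L)$, so it converges uniformly,
and \eqref{eq:der} then gives $v_k^h(t)\to v_k(t)$ in $H^1(0,L)$. For $t=0$ this is
(vi), with $v_k^P=v_k(0)\in H_0^2(0,L)$ by Lemma~\ref{lem:weak}. Dominated
convergence and \eqref{eq:symA} yield (a).

\step{3}{the twist and the strain}
Define $\beta^h$ by
\begin{equation}\label{eq:beta}
y^h=\av{y^h}+hp+h^2A^hp+h^3\beta^h .
\end{equation}
Then $\av{\beta^h}=0$. Differentiating \eqref{eq:beta} and comparing with
\eqref{eq:dec}, we find
\begin{equation}\label{eq:Gh}
G^h=\big(\av{G^h}e_1+(\partial_1A^h)p+h\partial_1\beta^h\mid D'\beta^h\big).
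\end{equation}
By the Poincar\'e inequality on $S$, the sequence $\beta^h$ is bounded in
$L^2(J;H^1(S))$, and we may assume that it converges weakly to some $\beta$. From
\eqref{eq:beta} we get $\av{|p|^2}w^h=\av{(A^hp+h\beta^h)\cdot p^\perp}$. Since
$Ap\cdot p^\perp=A_{32}|p|^2$, it follows that $w=A_{32}$.

Passing to the limit in \eqref{eq:Gh} in the sense of distributions gives
$G=(\av Ge_1+(\partial_1A)p\mid D'\beta)$. By \eqref{eq:der} and (a),
$\av{G_{11}}=\partial_1u+\frac12|Ae_1|^2$. Hence (b) holds with
$\gamma:=\beta+(x_2\av{G_{21}}+x_3\av{G_{31}})e_1$.
\end{proof}

\section{Proof of the main theorem}

It remains to identify the stress, to prove (v), and to derive the equations and
the initial velocity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{1}{linearization of the stress}
Taylor expansion at $\Id$ and the growth condition in \eqref{eq:W} give, for every
$\varepsilon>0$ and all $X\in\R^{3\times3}$,
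\[
|DW(\Id+X)|\le C|X|,\qquad
|DW(\Id+X)-\mathcal LX|\le\varepsilon|X|+C_\varepsilon|X|^2 .
\]
By frame indifference, $P^h=h^{-2}R^hDW(\Id+h^2(R^h)^TG^h)$. As $|R^h-\Id|\le Ch$,
\[
|P^h|\le C|G^h|,\qquad
|P^h-\mathcal LG^h|\le(\varepsilon+Ch)|G^h|+C_\varepsilon h^2|G^h|^2 .
\]
Thus $P^h$ is bounded in $L^\infty(0,T;L^2(\Omega))$ and $P^h-\mathcal LG^h\to0$ in
$L^1(\Omega_T)$. By Theorem~\ref{thm:compact}(b) and the symmetry of
$\mathcal LG^h$,
\begin{gather}
P^h\wsto\mathcal LG=\mathcal L(\theta\mid D'\gamma)
\quad\text{in }L^\infty(0,T;L^2(\Omega)),\label{eq:P}\\
P^h-(P^h)^T\to0\quad\text{in }L^1(\Omega_T).\label{eq:Psym}
\end{gather}

\step{2}{equilibrium on the cross section}
Let $a\in H_0^1(J)$ and $b\in H^1(S;\R^3)$. The function $\psi=h\,a(t,x_1)b(x')$ is
admissible in \eqref{eq:weak}, and $D_h\psi=(h\,\partial_1a\,b\mid a\,D'b)$. Using
\eqref{eq:bounds} we obtain, with norms in $L^2(J)$,
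\begin{equation}\label{eq:key}
\Big|\int_Ja\,\av{P^h:(0\mid D'b)}\Big|
\le C_b\,h\big(\|a\|+\|\partial_1a\|+h\|\partial_ta\|\big).
\end{equation}
Keep $a$ fixed, let $h\to0$, and let $b$ run through a countable dense set. By
\eqref{eq:P}, at almost every point of $J$,
\begin{equation}\label{eq:EL}
\av{\mathcal L(\theta\mid D'\gamma):(0\mid D'b)}=0
\quad\text{for all }b\in H^1(S;\R^3).
\end{equation}
So $\gamma$ minimizes the convex functional in \eqref{eq:cell} over all of
$H^1(S;\R^3)$. Adding a constant vector and a multiple of $p^\perp$ brings $\gamma$
into $\mathcal V$, and changes $(\theta\mid D'\gamma)$ only by a skew-symmetric
matrix. The resulting function is therefore $\alpha$, and $\mathcal LG=E$. The choice
$b=x_ke_i$ in \eqref{eq:EL} gives $E^0e_k=0$. Since $E^0$ is symmetric,
\begin{equation}\label{eq:E0}
E^0=E_{11}^0\,e_1\otimes e_1 .
\end{equation}

\step{3}{the product of rotation and stress}
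We use \eqref{eq:key} again, with $b=x_ke_i$ and $a=\zeta A_{jl}^h$, where
$\zeta\in C_c^\infty(J)$ and $i,j,l\in\{1,2,3\}$. By \eqref{eq:dec} and
\eqref{eq:dtA}, the right-hand side is $O(h)$. Hence
$A_{jl}^h\av{P_{ik}^h}\to0$ in the sense of distributions. By \eqref{eq:Psym} and the
uniform bound on $A^h$, the same is true of $A_{jl}^h\av{P_{k1}^h}$.

This covers every entry of $\av{P^h}$ except $\av{P_{11}^h}$. In the products
$(A^h)^T\av{P^h}$ and $\av{P^h}(A^h)^T$, that entry is multiplied only by entries of
the first row or the first column of $A^h$. These converge strongly by
Theorem~\ref{thm:compact}(a). Both products are bounded in
$L^\infty(0,T;L^2(0,L))$, so in that space, by \eqref{eq:E0},
\begin{equation}\label{eq:prod}
(A^h)^T\av{P^h}\wsto A^TE^0=-AE^0,\qquad\av{P^h}(A^h)^T\wsto E^0A^T .
\end{equation}
Now $B^h=-(A^h)^T\av{P^h}-h\av{G^h}^T\av{P^h}$, and the last term is $O(h)$ in
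$L^\infty(0,T;L^1(0,L))$. This proves (v).

\step{4}{the limiting equations}
Let $\varphi,\phi_2,\phi_3,\eta\in C_c^\infty([0,T)\times(0,L))$. Let $\Phi$ be the
skew-symmetric matrix obtained from $A$ in \eqref{eq:A} by replacing $(v_2,v_3,w)$
with $(\phi_2,\phi_3,\eta)$, and set
\[
\psi:=\varphi e_1+\frac1h(\phi_2e_2+\phi_3e_3)+\Phi p,\qquad\text{so that}\qquad
D_h\psi=\frac1h\Phi+\big(\partial_1\varphi\,e_1+(\partial_1\Phi)p\big)\otimes e_1 .
\]
Testing \eqref{eq:weak} with $\min\{t/\delta,1\}\psi$ and letting $\delta\to0$ gives
\begin{equation}\label{eq:weak0}
\int_{\Omega_T}P^h:D_h\psi
=\int_{\Omega_T}\big(\partial_ty^h\cdot\partial_t\psi+hf\cdot\psi\big)
+\int_\Omega y_S^h\cdot\psi(0).
\end{equation}
Differentiating $W(e^{s\Phi}F)=W(F)$ at $s=0$ shows that $DW(F):\Phi F=0$ for every
$F$. For $F=\Id+hA^h+h^2G^h$ this is the identity
\[
\frac1hP^h:\Phi=-P^h(A^h)^T:\Phi-hP^h:\Phi G^h .
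\]
By \eqref{eq:prod} and \eqref{eq:E0}, the singular term in \eqref{eq:weak0} therefore
satisfies
\[
\frac1h\int_{\Omega_T}P^h:\Phi\to-\int_JE^0A^T:\Phi
=\sum_k\int_JE_{11}^0\,\partial_1v_k\,\partial_1\phi_k .
\]
For the rest of the left-hand side we use $P^h\wsto E$ and
\[
(\partial_1\Phi)p=\big(-x_2\partial_1^2\phi_2-x_3\partial_1^2\phi_3,\
-x_3\partial_1\eta,\ x_2\partial_1\eta\big)^T .
\]
On the right-hand side, the part $\varphi e_1+\Phi p$ of $\psi$ contributes $O(h)$, by
\eqref{eq:bounds} and \eqref{eq:data}. The other part converges by (ii) and (vii).
Altogether,
\begin{equation}\label{eq:final}
\begin{aligned}
&\int_J\Big(E_{11}^0\,\partial_1\varphi+(E_{31}^2-E_{21}^3)\,\partial_1\eta
+\sum_k\big(E_{11}^0\,\partial_1v_k\,\partial_1\phi_k
-E_{11}^k\,\partial_1^2\phi_k\big)\Big)\\
&\qquad=\sum_k\Big(\int_J\big(\partial_tv_k\,\partial_t\phi_k+f_k\phi_k\big)
+\int_0^Lv_k^S\,\phi_k(0)\dd x_1\Big).
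\end{aligned}
\end{equation}
The four test functions are independent, and $C_c^\infty(J)$ is dense in the test
spaces of \eqref{eq:limitweak}. Hence \eqref{eq:limitweak} holds.

\step{5}{regularity and initial conditions}
By \eqref{eq:final},
\[
\partial_t^2v_k-f_k=\partial_1(E_{11}^0\,\partial_1v_k)+\partial_1^2E_{11}^k .
\]
Since $E\in L^\infty(0,T;L^2(\Omega))$ and $\partial_1v_k\in L^\infty(J)$, this gives
\eqref{eq:reg}. In particular $\partial_tv_k\in H^1(0,T;H^{-2}(0,L))$, and integration
by parts in time in \eqref{eq:final} shows that $\partial_tv_k(0)=v_k^S$. The equality
$v_k(0)=v_k^P$ is part of Theorem~\ref{thm:compact}. Finally, the weak continuity of
$v_k$ and $\partial_tv_k$ follows from Lemma~\ref{lem:weak}, with
$(X,Y)=(H_0^2,L^2)$ and $(X,Y)=(L^2,H^{-2})$, respectively.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{theorem}[{\cite[Theorem~3.1]{FJM02}}]\label{thm:FJM}
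For every bounded Lipschitz domain $U\subset\R^3$ there is a constant $C(U)$ such
that each $y\in H^1(U;\R^3)$ admits a rotation $R\in\SO$ with
\[
\int_U|Dy-R|^2\dd x\le C(U)\int_U\dist^2(Dy,\SO)\dd x .
\]
\end{theorem}

The second fact is standard.

\begin{lemma}\label{lem:weak}
Let $X\hookrightarrow Y$ be Hilbert spaces and let
$g\in C([0,T];Y)\cap L^\infty(0,T;X)$. Then $\|g(t)\|_X\le\|g\|_{L^\infty(0,T;X)}$ for
every $t\in[0,T]$, and $g$ is weakly continuous with values in $X$.
\end{lemma}

\begin{proof}
If $t_n\to t$ and $g(t_n)$ is bounded in $X$, then $g(t_n)\wto g(t)$ in $X$, because
every weak limit point is identified in $Y$. Apply this first to times $t_n$ at which
the asserted bound holds, and then to arbitrary $t_n$.
\end{proof}

\end{document}
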